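\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vt}{\vartheta}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1 (#2).}}

\begin{document}
\title{Minimax estimation of the wave speed from snapshots of the stochastic wave equation}
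\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax rate for recovering a spatially varying wave speed in the stochastic wave equation on the torus of dimension $d\ge2$. The data are local measurements of resolution $\delta$, taken with time lag $\Delta$ up to a fixed horizon. For Sobolev smoothness $\beta\ge d^2/4+d+4$ and all lags below a constant, the $L^2$-rate is
\[
(\delta^{d+2})^{\beta/(2\beta+d)}+(\Delta\,\delta^{d+2})^{\beta/(2\beta+d+1)}.
\]
Thus two snapshots lose exactly half a derivative against observation in continuous time, whereas one snapshot is polynomially worse. The proof relates the operator cosine function to an X-ray transform along short rays. The rate is attained by a fixed number of linear least squares steps.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
Write $A_fz=\dv(f\nabla z)$ and let $u$ solve
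\begin{equation}\label{eq:spde}
\partial^2_{tt}u(t)=A_\vt u(t)+\dot W(t),\qquad u(0)=\partial_tu(0)=0,\qquad t\in[0,T],
\end{equation}
on the torus $\T$, where $\dot W$ is space-time white noise and $T$ is fixed. We call $\vt$ the wave speed, although waves travel with speed $\sqrt\vt$. We ask how accurately the function $\vt$ can be recovered from a film of $u$ with finite resolution in space and in time.

Our starting point is Ziebell \cite{Z}, who carried the local measurements of Altmeyer and Rei\ss{} \cite{AR} over to the wave equation. He shows that one sensor of width $\delta$, read continuously in time, estimates the wave speed at its location with rate $\delta$. For constant coefficients, Tiepner and Ziebell \cite{TZ} pool $\delta^{-d}$ sensors and reach $\delta^{1+d/2}$. For $d=1$ this matches the rate of Liu and Lototsky \cite{LL} from Fourier modes. All these estimators are It\^o integrals against the velocity field.

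The work on discrete observations concerns a constant wave speed, see Markussen \cite{M} and Tiepner, Trabs and Ziebell \cite{TTZ}. The estimators in \cite{TTZ} use second-order increments on fine grids and converge with the square root of the number of increments. For parabolic equations, Hildebrandt and Trabs \cite{HT} study how parametric rates depend on the sampling design. Lower bounds in continuous time are due to Altmeyer, Tiepner and Wahl \cite{ATW} and, for functional parameters, to Strauch and Tiepner \cite{ST} and Pasemann and Rei\ss{} \cite{PR}. We know of no earlier minimax rate for the function $\vt$ under discrete sampling.

One obstacle is that a wave of length $\delta$ oscillates about $\Delta/\delta$ times between two frames. If $\Delta\gg\delta$, neither the velocity nor the It\^o integral can be approximated. Sampling at the Nyquist rate $\Delta\lesssim\delta$ is also the standing requirement in snapshot-based waveform inversion, see Borcea et al.\ \cite{BGMZ}. We show that far fewer frames suffice. The undamped equation does not forget, so two distant frames remain correlated along rays, and the phase of this correlation measures travel times.

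That noise correlations contain travel times is the principle of passive imaging, see Bardos, Garnier and Papanicolaou \cite{BGP}, Colin de Verdi\`ere \cite{CdV} and Helin et al.\ \cite{HLOS}. These works average over a long observation time. Here $T$ is fixed and we average over wave vectors instead.

\subsection{An overview of the main results}
We observe local measurements of resolution $\delta$ with a band-limited kernel on a grid covering $\T$, at the times $\Delta,2\Delta,\dots,m\Delta=T$. The case $m=\infty$, $\Delta=0$ stands for continuous observation. Let $d\ge2$ and let $\Theta$ be a Sobolev ball of order $\beta\ge d^2/4+d+4$. There is $\Delta_0>0$, depending only on $\Theta$, such that
\begin{equation}\label{eq:main}
\inf_{\hat\vt}\sup_{\vt\in\Theta}\big(\E_\vt\|\hat\vt-\vt\|_{L^2}^2\big)^{1/2}\asymp
(\delta^{d+2})^{\frac{\beta}{2\beta+d}}+(\Delta\,\delta^{d+2})^{\frac{\beta}{2\beta+d+1}}
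\end{equation}
as $\delta\to0$, uniformly over all $m\in\{2,3,\dots,\infty\}$ with $\Delta\le\Delta_0$. This is Corollary \ref{cor:main}. There are three regimes.
\begin{itemize}
\item If $\Delta\lesssim\delta^{(d+2)/(2\beta+d)}$, discrete sampling costs nothing in the rate, and this condition is sharp. It always holds with $m\asymp\delta^{-1/4}$ frames.
\item For a fixed number $m\ge2$ of frames, the rate is that of an inverse problem with noise level $\delta^{1+d/2}$ and degree of ill-posedness $1/2$. In particular, two frames achieve it when $T\le2\Delta_0$.
\item From one frame no estimator beats $(\delta^d)^{\beta/(2\beta+d)}$, see Theorem \ref{thm:lower}.
\end{itemize}
For $d=2$ and $\beta=7$, one frame gives at best $\delta^{7/8}$, two frames give $\delta^{28/17}$, and continuous observation gives $\delta^{7/4}$.

The mechanism is the sensitivity of the operator cosine $C_\vt(\tau)$ to its coefficient. Let $\dot C[f]$ be its derivative in direction $f$ and let $F$ project onto frequencies of size $\lambda$. Section \ref{sec:high} shows that, up to explicit remainders,
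\[
\|\dot C[f]F\|_\HS^2\asymp\tau^2\lambda^{d+2}\sum_{q\in\mathbb Z^d}\frac{|\hat f(q)|^2}{1+\tau|q|}.
\]
Details of $\vt$ coarser than the lag are seen in full. Finer details are averaged along rays and lose half a derivative.

The estimator in Section \ref{sec:est} must cope with the fact that phases are only seen modulo $2\pi$. It starts from a crude pilot and performs a fixed number of Gauss--Newton steps at increasing frequencies. This is the frequency continuation of Bunks et al.\ \cite{BSZC} and Chen \cite{Ch}, combined with Le Cam's device of discretising a preliminary estimator \cite{LY}. Section \ref{sec:lower} contains the lower bounds. The longer proofs are collected in Appendix \ref{sec:proofs}.

\section{The model}
\subsection{Notation}
The torus $\T=\mathbb R^d/2\pi\mathbb Z^d$ carries the normalised Lebesgue measure, $e_k(x)=e^{ik\cdot x}$ and $\hat f(k)=\langle f,e_k\rangle$. We write $\|\cdot\|$ for the $L^2$-norm and for operator norms, $\|\cdot\|_{s\to s'}$ for the operator norm from $H^s$ to $H^{s'}$, and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm. Further, $(a\otimes b)z=\langle z,b\rangle a$.

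The projection onto the span of $e_k$, $0<|k|\le\rho$, is $\Pi_\rho$. The space $V_\ell$ consists of the real trigonometric polynomials with frequencies $|k|\le1/\ell$, and $\pi_\ell$ projects onto it. Constants, including those in $\lesssim$ and $\asymp$, may depend on $\Theta$, $T$ and the kernel, but never on $\vt$, $\delta$ or $m$. Throughout, $\delta$ is sufficiently small.

\subsection{The SPDE model}
\begin{assumption}[Regularity, $\vt$, $\beta$]\label{ass:reg}
Let $d\ge2$, $\beta\ge d^2/4+d+4$, $0<\vt_-<1<\vt_+$ and $R>1$. The wave speed belongs to
\[
\Theta=\{\vt\in H^\beta(\T):\ \vt_-\le\vt\le\vt_+,\ \|\vt\|_{H^\beta}\le R\}.
\]
\end{assumption}
Since $\beta-d/2\ge6$, the norm $\|f\|_{\mathbb A}=\sum_q(1+|q|)^5|\hat f(q)|$ is bounded on $\Theta$. It dominates the $C^5$-norm. Preliminary estimates will lie in the larger class
\[
\mathcal C=\{\vt:\ \vt_-/2\le\vt\le2\vt_+,\ \|\vt\|_{\mathbb A}\le1+\textstyle\sup_\Theta\|\cdot\|_{\mathbb A}\}.
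\]
For $\vt\in\mathcal C$ put $P_\vt=(-A_\vt)^{1/2}$, $C_\vt(t)=\cos(tP_\vt)$ and $S_\vt(t)=\int_0^tC_\vt(s)\dd s$. As in \cite{Z}, the solution of \eqref{eq:spde} is the Gaussian process
\[
\langle u(t),z\rangle=\int_0^t\langle S_\vt(t-s)z,\mathrm dW(s)\rangle,\qquad z\in L^2(\T).
\]
The mode $\langle u,1\rangle$ is independent of the others and its law is free of $\vt$. We discard it, so all negative powers of $P_\vt$ act on functions of mean zero.

We regard $\dot W$ as white noise on $\mathfrak H=L^2([0,T];L^2(\T))$. For an operator $\mathcal B$ of finite rank, the quadratic form $Y=\langle\dot W,\mathcal B\dot W\rangle$ satisfies the Hanson--Wright inequality \cite{RV}: with a universal constant $c_0$,
\begin{equation}\label{eq:HW}
\PP\big(|Y-\E Y|>c_0(\|\mathcal B\|_\HS\sqrt x+\|\mathcal B\|x)\big)\le2e^{-x},\qquad x>0.
\end{equation}

\subsection{Operator cosine and sine functions}
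We write $A,P,C,S$ for the operators associated with $\vt\in\mathcal C$ and $\bar A,\bar C,\bar S$ for those of $\bar\vt\in\mathcal C$. By elliptic regularity, $\|P^sz\|\asymp\|z\|_{H^s}$ for $|s|\le2$ and $z$ of mean zero. Hence, on bounded time intervals, $C(t)$ is bounded on $H^s$ for $|s|\le2$, and $S(t)$ is bounded from $H^{-1}$ to $L^2$ and from $L^2$ to $H^1$. Moreover,
\begin{equation}\label{eq:Af}
\|A_f\|_{1\to-1}\lesssim\|f\|_\infty,\qquad \|A_fz\|\lesssim\|f\|_\infty\|z\|_{H^2}+\|f\|_{C^1}\|z\|_{H^1}.
\end{equation}
With $h=\vt-\bar\vt$, Duhamel's formula reads
\begin{equation}\label{eq:duh}
\begin{aligned}
C(t)-\bar C(t)&=\int_0^tS(t-s)A_h\bar C(s)\dd s=\int_0^t\bar S(t-s)A_hC(s)\dd s,\\
S(t)-\bar S(t)&=\int_0^tS(t-s)A_h\bar S(s)\dd s=\int_0^t\bar S(t-s)A_hS(s)\dd s.
\end{aligned}
\end{equation}
Together with self-adjointness this gives
\begin{equation}\label{eq:lip}
\|C(t)-\bar C(t)\|_{1\to0}+\|C(t)-\bar C(t)\|_{0\to-1}+\|S(t)-\bar S(t)\|\lesssim t\|h\|_\infty .
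\end{equation}
The deterministic version of the next recursion is classical and underlies \cite{BGMZ}.

\begin{lemma}[Three-term recursion]\label{lem:rec}
Let $t_i=i\tau$, $u_i=u(t_i)$ and $i\ge1$. Then
\[
\eta_i:=u_{i+1}+u_{i-1}-2C(\tau)u_i=\int_{t_{i-1}}^{t_{i+1}}S(\tau-|s-t_i|)\dd W(s).
\]
The operators $\Sigma_i=\E[u_i\otimes u_i]$ and $G=\E[u_i\otimes\eta_i]=\int_0^\tau S(s)S(\tau-s)\dd s$ satisfy
\begin{equation}\label{eq:cov}
-2A\Sigma_i=t_i-\tfrac12S(2t_i),\qquad -2AG=S(\tau)-\tau C(\tau).
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from $S(t+\tau)+S(t-\tau)=2C(\tau)S(t)$ and $S(-t)=-S(t)$. It\^o's isometry gives the formula for $G$ and $\Sigma_i=\int_0^{t_i}S(s)^2\dd s$. Both integrals are evaluated by the functional calculus.
\end{proof}

\subsection{The observations}
\begin{assumption}[Kernel, $K$]\label{ass:K}
The kernel $K$ is a real Schwartz function. Its Fourier transform has no zero in $\{0<|\xi|\le1\}$ and vanishes outside $\{|\xi|\le R_K\}$.
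\end{assumption}
Let $K_{\delta,x}$ be the periodisation of $\delta^{-d/2}K((\cdot-x)/\delta)$. We observe $\langle u(t),K_{\delta,x}\rangle$ for $t=\Delta,\dots,m\Delta=T$, or for all $t\in[0,T]$ if $\Delta=0$. The location $x$ runs through a regular grid with more than $2R_K/\delta$ points per axis.

As a function of $x$, the measurement is a trigonometric polynomial which its grid values determine. So at each observation time the data determine $\Pi_{1/\delta}u(t)$ and are determined by $\Pi_{R_K/\delta}u(t)$. Nothing else will be used, and our results therefore also cover the observation of the Fourier modes $|k|\le1/\delta$.

The right-hand side of \eqref{eq:main} is of order $\ell_*^\beta$, where
\begin{equation}\label{eq:lstar}
\ell_*=\delta^{\frac{d+2}{2\beta+d}}\vee(\Delta\,\delta^{d+2})^{\frac1{2\beta+d+1}}
\quad\text{solves}\quad \ell_*^{2\beta+d+1}=(\Delta\vee\ell_*)\,\delta^{d+2}.
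\end{equation}
The condition on $\beta$ gives $4\vee(\frac d2+2)\le\frac{2\beta+d}{d+2}$ and $\frac{2\beta+d+1}{d+2}\le\beta-d-\frac34$. Hence, if $\ell\le\tau\lesssim1$ and $\lambda^{d+2}\asymp\tau\ell^{-2\beta-d-1}$, then
\begin{equation}\label{eq:window}
\ell^{-4}+\ell^{-d/2-2}\lesssim\lambda\lesssim\ell^{-\beta+d+3/4}.
\end{equation}

\section{High-frequency behaviour of the operator cosine}\label{sec:high}
In this section $\vt\in\mathcal C$ and $c=\sqrt\vt$. The number $\Delta_0\le1$ is chosen so small that the following three results hold. Like the constants in them, it depends only on $\Theta$.

The first result says that waves do not escape from the observed band within one lag. Its proof uses exponential weights in the manner of Combes and Thomas \cite{CT}.

\begin{lemma}[Frequency confinement]\label{lem:conf}
If $\vt\in\mathcal C\cap V_\ell$, $\rho\ge\ell^{-2}\ge1$ and $0\le t\le\Delta_0$, then
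\[
\|(I-\Pi_{2\rho})C(t)\Pi_\rho\|_{0\to1}+\|(I-\Pi_{2\rho})S(t)\Pi_\rho\|_{0\to1}\lesssim\rho e^{-\sqrt\rho/2}.
\]
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the Fourier multiplier $\exp(\ell(|k|\wedge2\rho))$ and $E=\mathcal M\vt\mathcal M^{-1}-\vt$. The matrix entries of $E$ are bounded by $2\ell|k-k'||\hat\vt(k-k')|$ and vanish for $|k|>3\rho$. Thus $\|\dv(E\nabla w)\|\lesssim\ell\rho\|\nabla w\|$.

Let $w(t)$ be $C(t)\Pi_\rho z$ or $S(t)\Pi_\rho z$. Then $(\partial_{tt}^2-A)\mathcal Mw=\dv(E\nabla\mathcal Mw)$. The energy inequality and Gronwall's lemma give $\|\nabla\mathcal Mw(t)\|\lesssim\rho e^{(1+c_1t)\ell\rho}\|z\|$ for some constant $c_1$. On $|k|>2\rho$ the multiplier equals $e^{2\ell\rho}$. The claim follows for $c_1\Delta_0\le1/2$, because $\ell\rho\ge\sqrt\rho$.
\end{proof}

Let $\gamma_{y,\omega}$ be the geodesic of the metric $c^{-2}\mathrm dx^2$ with $\gamma_{y,\omega}(0)=y$ and $\dot\gamma_{y,\omega}(0)=c(y)\omega$, $\omega\in\Sp$. Define
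\[
X_\tau g(y,\omega)=\int_0^\tau g(\gamma_{y,\omega}(s))\dd s,\qquad
[g]_\tau^2=\sum_{q\in\mathbb Z^d}\frac{|\hat g(q)|^2}{1+\tau|q|}.
\]
The normal operator of the usual geodesic X-ray transform is elliptic of order $-1$, see Stefanov and Uhlmann \cite{SU}. We need a version for segments which is uniform in their length.

\begin{proposition}[X-ray transform along short rays]\label{prop:xray}
For $0<\tau\le\Delta_0$ and real $g\in L^2(\T)$,
\[
\|X_\tau g\|_{L^2(\T\times\Sp)}\asymp\tau[g]_\tau,\qquad [g/\vt]_\tau\asymp[g]_\tau .
\]
\end{proposition}
\begin{proof}
See Appendix \ref{app:xray}.
\end{proof}

Let $F$ be the projection onto the frequencies $\lambda\le|k|\le2\lambda$, and let
\[
\dot C_\vt[f]=\int_0^\tau S_\vt(\tau-s)A_fC_\vt(s)\dd s
\]
be the derivative of $\vt\mapsto C_\vt(\tau)$ in direction $f$.

\begin{proposition}[Sensitivity of the operator cosine]\label{prop:sens}
There are $c_1,c_2>0$ such that, for $0<\tau\le\Delta_0$, all large $\lambda$ and real $f\in H^3\cap L^\infty$,
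\[
c_1[f]_\tau-c_2\mathcal E(f)\le\frac{\|\dot C_\vt[f]F\|_\HS}{\tau\lambda^{1+d/2}}\le c_2\big([f]_\tau+\mathcal E(f)\big),
\]
where $\mathcal E(f)=\lambda^{-1}(\|f\|_{H^3}+\|f\|_\infty)+(\lambda\tau)^{-1/2}\|f\|^{1/2}\|f\|_{H^1}^{1/2}$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:sens}.
\end{proof}

\section{Estimating the wave speed}\label{sec:est}
Let $m\ge2$ and $\Delta\le\Delta_0$. Put $\ell_0=\delta^{1/(2\beta+d)}$, so that $\ell_0^{d+2}\le\ell_*\le\ell_0$.

\subsection{One Gauss--Newton step}
Fix a bandwidth $\ell\in[\ell_*,\ell_0]$. Let $\tau$ be the smallest multiple of $\Delta$ with $\tau\ge\ell$, or $\tau=\ell$ if $\Delta=0$. Then $\tau\le\Delta_0\wedge(T/2)$ and $\tau\le2(\Delta\vee\ell)$. We use the frames $u_i=u(i\tau)$, $i\le n=\lfloor T/\tau\rfloor$, noting that $u_0=0$, $n\ge2$ and $(n-1)\tau\asymp1$. Set
\[
\lambda=\tfrac1{22}\big(\tau\ell^{-2\beta-d-1}\big)^{1/(d+2)},\qquad
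\sigma=(\tau\ell)^{1/2}\lambda^{1+d/2}\asymp\tau\ell^{-\beta-d/2}.
\]
By \eqref{eq:lstar} we have $11\lambda\le1/\delta$, and \eqref{eq:window} applies. Write $\Pi=\Pi_{1/\delta}$ and $Q=\Pi_{10\lambda}$.

Given a guess $\bar\vt\in\mathcal C\cap V_\ell$, let $\bar G$ be the associated operator from Lemma \ref{lem:rec}. We form the residuals $r_i$ and correlate them with the field:
\begin{equation}\label{eq:psi}
\begin{aligned}
r_i&=F\big(u_{i+1}+u_{i-1}-2\bar C(\tau)\Pi u_i\big),\\
\hat\Psi&=-\frac2{\tau(n-1)^2}\sum_{i=1}^{n-1}Q\bar A\,\big(u_i\otimes r_i-\bar GF\big).
\end{aligned}
\end{equation}
The matrix $\hat\Psi$ is observable, because $\bar\vt\in V_\ell$ implies $Q\bar A=Q\bar A\Pi$. With the linear map $Lf=Q\dot C_{\bar\vt}[f]F$, the update is
\begin{equation}\label{eq:update}
\mathcal U_\ell(\bar\vt)=\bar\vt+\operatorname*{argmin}_{f\in V_\ell}\|\hat\Psi-Lf\|_\HS .
\end{equation}
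For $\bar\vt\notin\mathcal C$ we put $\mathcal U_\ell(\bar\vt)=\bar\vt$.

Let $h=\vt-\bar\vt$ and let $\pr$ be the orthogonal projection onto $LV_\ell$. Since $\pi_\ell h=\pi_\ell\vt-\bar\vt$, we obtain the error decomposition
\begin{equation}\label{eq:dec}
L\big(\mathcal U_\ell(\bar\vt)-\pi_\ell\vt\big)=\pr L(\vt-\pi_\ell\vt)+\pr(\E\hat\Psi-Lh)+\pr(\hat\Psi-\E\hat\Psi).
\end{equation}
Its terms are the approximation error, the bias and the stochastic error. We bound them under the following condition.

\begin{assumption}[Guess, $\bar\vt$, $M$]\label{ass:guess}
The guess $\bar\vt\in\mathcal C\cap V_\ell$ is deterministic, and $h=\vt-\bar\vt$ satisfies $\|h\|_\infty+\ell\|h\|_{C^1}\le M\ell^{\beta-d/2-1/8}$.
\end{assumption}
In the next three propositions, $\vt\in\Theta$ and the constants may depend on $M$. They are proved in Appendix \ref{app:est}.

\begin{proposition}[Stability and approximation error]\label{prop:stab}
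Grant Assumption \ref{ass:guess}. Then $\|Lf\|_\HS\gtrsim\sigma\|f\|$ for $f\in V_\ell$, and $\|L(\vt-\pi_\ell\vt)\|_\HS\lesssim\sigma\ell^\beta$.
\end{proposition}

\begin{proposition}[Bias]\label{prop:bias}
Grant Assumption \ref{ass:guess}. Then $\|\E\hat\Psi-Lh\|_\HS\lesssim\sigma\ell^\beta$.
\end{proposition}

\begin{proposition}[Stochastic error]\label{prop:noise}
Grant Assumption \ref{ass:guess}. For every $a>0$ there is a constant $c_a$ such that
\[
\PP\big(\|\pr(\hat\Psi-\E\hat\Psi)\|_\HS>c_a\sigma\ell^\beta\big)\le2e^{-a\ell^{-d}}.
\]
\end{proposition}

\subsection{The estimator}
The pilot only uses the last frame, whose local energy is proportional to $1/\vt$. Let $\mathcal K=\{k:1\le3\delta|k|\le2\}$, write $U_k=\langle u(T),e_k\rangle$ and set
\[
Y_q=\frac2{T|\mathcal K|}\sum_{k\in\mathcal K}|k|^2U_{k+q}\overline{U_k},\qquad
Y=\operatorname{Re}\sum_{|q|\le1/\ell_0}Y_qe_q .
\]
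Let $\tilde\vt_0$ be the reciprocal of $Y$ after truncation to $[1/\vt_+,1/\vt_-]$.

\begin{lemma}[Pilot estimator]\label{lem:pilot}
There is $M_0$ such that, uniformly over $\Theta$,
\[
\PP(\|\tilde\vt_0-\vt\|>M_0\ell_0^\beta)\lesssim\ell_0^{-d}e^{-\delta^{-1/2}}.
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:est}.
\end{proof}

Define $\ell_j=\ell_*\vee\ell_{j-1}^{1+1/(8\beta)}$. Then $\ell_{j_*}=\ell_*$ for the fixed number
\[
j_*=\big\lceil\log(d+2)/\log(1+\tfrac1{8\beta})\big\rceil .
\]
Given $\tilde\vt_j$, we obtain $\bar\vt_j\in V_{\ell_j}$ by rounding the coefficients of $\pi_{\ell_j}\tilde\vt_j$ in the real orthonormal trigonometric basis to $\ell_j^{\beta+d/2}\mathbb Z$. We then put $\tilde\vt_{j+1}=\mathcal U_{\ell_{j+1}}(\bar\vt_j)$. The estimator $\hat\vt_\delta$ is $\tilde\vt_{j_*}$, truncated to $[\vt_-,\vt_+]$.

\begin{theorem}[Upper bound]\label{thm:upper}
Grant Assumptions \ref{ass:reg} and \ref{ass:K}. Uniformly over $m\in\{2,\dots,\infty\}$ with $\Delta\le\Delta_0$,
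\[
\sup_{\vt\in\Theta}\E_\vt\|\hat\vt_\delta-\vt\|^2\lesssim\ell_*^{2\beta}.
\]
\end{theorem}
\begin{proof}
We show by induction that, for suitable constants $M_j$, the events $\Omega_j=\{\|\tilde\vt_j-\vt\|\le M_j\ell_j^\beta\}$ fail with probability $O(e^{-\ell_0^{-d}})$. For $j=0$ this follows from Lemma \ref{lem:pilot}.

On $\Omega_j$, the guess $\bar\vt_j$ belongs to the deterministic set $\mathcal G$ of lattice points in $V_{\ell_j}$ at distance $O(\ell_j^\beta)$ from $\vt$. The ratio of this radius to the mesh is of order $(\dim V_{\ell_j})^{1/2}$. Comparing volumes gives $\log|\mathcal G|\lesssim\ell_j^{-d}\le\ell_{j+1}^{-d}$.

Let $\bar\vt\in\mathcal G$ and $h=\vt-\bar\vt$. The Cauchy--Schwarz inequality, applied separately below and above the frequency $1/\ell_j$, gives
\[
\sum_q(1+|q|)^s|\hat h(q)|\lesssim\ell_j^{\beta-d/2-s},\qquad s=0,\dots,5 .
\]
Hence $\bar\vt\in\mathcal C$. Since $\ell_{j+1}\le\ell_j\le\ell_{j+1}^{1-1/(8\beta)}$, Assumption \ref{ass:guess} holds with $\ell=\ell_{j+1}$ and a constant $M$ determined by $M_j$.

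By \eqref{eq:dec} and Propositions \ref{prop:stab}--\ref{prop:noise}, we have $\|\mathcal U_\ell(\bar\vt)-\vt\|\lesssim\ell^\beta$ outside an event of probability $2e^{-a\ell^{-d}}$. For large $a$, a union bound over $\mathcal G$ completes the induction step. Finally, $\hat\vt_\delta$ is bounded and $e^{-\ell_0^{-d}}$ is smaller than every power of $\delta$.
\end{proof}

\section{Information bounds}\label{sec:lower}
Let $\PP_\vt$ denote the law of the data. In this section the lag is unrestricted. We compare $\vt=1$ with the alternatives $1+h$, where
\begin{equation}\label{eq:hyp}
h=\alpha\ell^{\beta+d/2}\sum_{q\in\mathcal Q}\varepsilon_q\cos(q\cdot x),\qquad
\mathcal Q=\{q:\ 1\le\ell|q|\le2,\ q_1>0\},
\end{equation}
and $\varepsilon\in\{0,1\}^{\mathcal Q}$. For a small constant $\alpha>0$ they belong to $\Theta$, and
\[
\|h\|\lesssim\alpha\ell^\beta,\qquad \|h\|_\infty+\ell\|h\|_{C^1}\lesssim\ell^{\beta-d/2}.
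\]
As in \cite{ATW,PR}, we bound the divergence by a Hilbert--Schmidt norm. The gain for sparse sampling comes from a resonance condition: only pairs of waves with $\big||k+q|-|k|\big|\lesssim1/\Delta$ contribute substantially.

\begin{proposition}[Kullback--Leibler divergence]\label{prop:KL}
Let $h$ be given by \eqref{eq:hyp}.
\begin{enumerate}
\item[(i)] If $\ell=\ell_*$, then $\KL(\PP_{1+h},\PP_1)\lesssim\delta^{-d-2}\frac{\ell}{\Delta\vee\ell}\|h\|^2$.
\item[(ii)] If $m=1$ and $\ell=\delta^{d/(2\beta+d)}$, then $\KL(\PP_{1+h},\PP_1)\lesssim\delta^{-d}\|h\|^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{app:KL}.
\end{proof}

\begin{theorem}[Lower bounds]\label{thm:lower}
Grant Assumptions \ref{ass:reg} and \ref{ass:K}. Uniformly over $m\in\{1,\dots,\infty\}$,
\[
\inf_{\hat\vt}\sup_{\vt\in\Theta}\E_\vt\|\hat\vt-\vt\|^2\gtrsim\ell_*^{2\beta}.
\]
For $m=1$, the right-hand side can be replaced by $\delta^{2d\beta/(2\beta+d)}$.
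\end{theorem}
\begin{proof}
Choose $\ell$ as in the respective part of Proposition \ref{prop:KL}. The Varshamov--Gilbert lemma \cite[Lemma 2.9]{T} provides $\varepsilon=0$ and $N\ge2^{|\mathcal Q|/8}$ further vectors with pairwise Hamming distance at least $|\mathcal Q|/8$. The corresponding wave speeds have pairwise distance $\gtrsim\alpha\ell^\beta$.

In both cases the divergences are $O(\alpha^2\ell^{-d})$, using \eqref{eq:lstar} in the first. For small $\alpha$ they are at most $\frac1{16}\log N$. By \cite[Theorem 2.5]{T}, every estimator then errs by at least half the minimal distance, with probability bounded away from zero, under one of the hypotheses.
\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} combine to the main result.

\begin{corollary}[Minimax rate]\label{cor:main}
Under Assumptions \ref{ass:reg} and \ref{ass:K}, the relation \eqref{eq:main} holds uniformly over $m\in\{2,\dots,\infty\}$ with $\Delta\le\Delta_0$.
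\end{corollary}

\begin{remark}[Scope]
We work on the torus with a band-limited kernel and a full array of sensors, whereas \cite{Z} has a Dirichlet boundary and one compactly supported sensor. The smoothness threshold comes from our remainder estimates and is unlikely to be sharp. The estimator uses the value of $\beta$. The condition $\Delta\le\Delta_0$ excludes caustics within one lag, and we do not know the rate beyond it. For $d=1$, Proposition \ref{prop:xray} fails, since for constant $\vt$ the transform $X_\tau$ can annihilate Fourier modes.
\end{remark}

\appendix
\section{Remaining proofs}\label{sec:proofs}
\subsection{Proof of the X-ray estimate}\label{app:xray}
\begin{proof}[Proof of Proposition \ref{prop:xray}]
Multiplication by a $C^1$-function is bounded on $L^2$ and for the norm $\|g\|+\tau\|\nabla g\|$, uniformly in $\tau\le1$. By duality and interpolation it is bounded for $[\cdot]_\tau$. This proves the second claim.

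\step1{Kernel representation}
We may integrate against the Liouville measure $c(x)^{-d}\dd x\dd\omega$. Its invariance under the geodesic flow gives
\[
\|X_\tau g\|^2=2\int_0^\tau(\tau-t)\iint g(x)g(\gamma_{x,\omega}(t))\,c(x)^{-d}\dd x\dd\omega\dd t .
\]
Put $z=y-x$ and $\kappa_r(z)=(1-|z|/r)_+|z|^{1-d}$. Let $Z(x,\cdot)$ be the inverse of the exponential map at $x$. Near the diagonal it is $C^4$, with $Z=z+O(|z|^2)$ and $\partial_yZ=I+O(|z|)$.

For a kernel $N$ write $N[g]=\iint N(x,y)g(x)g(y)\dd x\dd y$. Substituting $Z(x,y)=c(x)t\omega$ shows that $\|X_\tau g\|^2$ is a constant multiple of $\tau N_0[c^{-(d+1)/2}g]$, where
\[
N_0(x,y)=J(x,y)\,\kappa_{c(x)\tau}(Z(x,y)),\qquad J=\big(c(y)/c(x)\big)^{(d+1)/2}\det\partial_yZ .
\]
The factor $J$ is Lipschitz and equals one on the diagonal. The kernel $N_0$ is symmetric because the flow is reversible. It remains to prove $N_0[g]\asymp\tau[g]_\tau^2$.

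In polar coordinates, and using $d\ge2$,
\[
\int_{\mathbb R^d}\kappa_r(z)e^{iq\cdot z}\dd z=\frac r2\int_{\Sp}\frac{\sin^2(r\omega\cdot q/2)}{(r\omega\cdot q/2)^2}\dd\omega\asymp\frac r{1+r|q|}.
\]
Hence the convolution kernels satisfy
\begin{equation}\label{eq:flat}
\kappa_r[g]\asymp\tau[g]_\tau^2\qquad\text{for }r\asymp\tau .
\end{equation}

\step2{Negligible kernels}
Call a kernel $e$ negligible if it is locally Lipschitz off the diagonal, supported in $|z|\lesssim\tau$, and satisfies $|e|\lesssim\tau^{-1/2}|z|^{2-d}$ as well as
\[
|e|+\tau|\nabla_ye|\lesssim\big(\sqrt\tau+\mathbf 1_{\mathcal S}\big)|z|^{1-d},\qquad
\mathcal S=\big\{\big||z|-c(x)\tau\big|\lesssim\tau^{3/2}\big\}.
\]
The integral of the right-hand side over $|z|\lesssim\tau$, in $x$ or in $y$, is $O(\tau^{3/2})$. By Schur's test, the associated operator $E$ satisfies $\|Eg\|+\tau\|\nabla Eg\|\lesssim\tau^{3/2}\|g\|$. If $e$ is symmetric, duality and interpolation yield
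\begin{equation}\label{eq:negl}
|e[g]|\lesssim\tau^{3/2}[g]_\tau^2 .
\end{equation}

Each of the following operations changes $\kappa_r(z)$, where $r=c(x)\tau$, by a negligible kernel:
\begin{enumerate}
\item[(a)] replacing $z$ by $Z(x,y)$;
\item[(b)] replacing $r$ by a number $r'=r+O(\tau^{3/2})$ not depending on $y$;
\item[(c)] multiplying by a function which equals one on the diagonal and has Lipschitz constant $O(\tau^{-1/2})$.
\end{enumerate}
Indeed, inside its support $\kappa_r(z)=|z|^{1-d}-|z|^{2-d}/r$. So off $\mathcal S$ each change is $O(\tau^{-1/2}|z|^{2-d})$, with gradient $O(\tau^{-1/2}|z|^{1-d})$. On $\mathcal S$ the same bound holds for the change, and all gradients are $O(\tau^{-d})$.

\step3{Freezing the coefficient}
Let $\chi_\zeta$, $\zeta\in\T$, be the translates of a smooth bump of width $\sqrt\tau$, normalised by $\int\chi_\zeta(x)^2\dd\zeta=1$. Consider the symmetric kernels
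\[
N_1=\int\chi_\zeta(x)\chi_\zeta(y)\kappa_{c(\zeta)\tau}(z)\dd\zeta,\qquad
N_2=\kappa_\tau(z)\int\chi_\zeta(x)\chi_\zeta(y)\dd\zeta .
\]
On the support of $\chi_\zeta$ we have $c(\zeta)=c(x)+O(\sqrt\tau)$. Thus $N_0-N_1$ is negligible by (a)--(c), and $N_2-\kappa_\tau$ is negligible by the computation for (c). Applying \eqref{eq:flat} to each $\chi_\zeta g$ gives $N_1[g]\asymp N_2[g]$. For small $\Delta_0$, \eqref{eq:flat} and \eqref{eq:negl} now give successively $N_2[g]\asymp\tau[g]^2_\tau$, $N_1[g]\asymp\tau[g]^2_\tau$ and $N_0[g]\asymp\tau[g]^2_\tau$.
\end{proof}

\subsection{Proof of the sensitivity estimate}\label{app:sens}
\begin{proof}[Proof of Proposition \ref{prop:sens}]
We use the geometric optics construction of Lax \cite{L}. Write $\Box=\partial^2_{tt}-A$, $k=|k|\omega$ and $w^{\mathrm{ev}}(t)=\frac12(w(t)+w(-t))$.

\step1{Plane waves}
For $|t|\le\Delta_0$, the maps $y\mapsto\gamma_{y,\omega}(t)$ are $C^4$-diffeomorphisms of $\T$ close to the identity. The phase defined by $\phi(t,\gamma_{y,\omega}(t))=\omega\cdot y$ solves
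\[
\partial_t\phi+c|\nabla\phi|=0,\qquad\phi(0,x)=\omega\cdot x .
\]
The function $\phi-\omega\cdot x$ is periodic. The gradient $\nabla\phi$ is the momentum of the ray, so $\nabla_{t,x}\phi$ is bounded in $C^4$ as a function of $(t,x,\omega)$. Along the ray, $c|\nabla\phi|=c(y)$.

Let a dot denote the derivative along rays, and let $a$ solve $2\partial_t\phi\,\dot a+a\Box\phi=0$ with $a(0)=1$. Then $a\asymp1$ and $a$ is bounded in $C^3$. The wave $w=ae^{i|k|\phi}$ satisfies $\Box w=(\Box a)e^{i|k|\phi}$, and $w^{\mathrm{ev}}$ has initial data $(e_k,0)$. By the energy inequality,
\begin{equation}\label{eq:wkb}
\|C(t)e_k-w^{\mathrm{ev}}(t)\|_{H^1}\lesssim1 .
\end{equation}

\step2{The linearised wave}
We have $\dot C_\vt[f]e_k=v(\tau)$, where $\Box v=A_fC(t)e_k$ with zero initial data. Define $b$ by
\[
b(t,\gamma_{y,\omega}(t))=-\frac{c(y)}2\int_0^t\frac f\vt(\gamma_{y,\omega}(s))\dd s,
\]
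so that $2\partial_t\phi\,\dot b=f|\nabla\phi|^2$. Then the terms of order $|k|^2$ cancel in
\begin{align*}
\Box(i|k|bw)-A_fw&=\varrho\,e^{i|k|\phi},\\
\varrho&=i|k|\big(\Box(ab)-2f\nabla\phi\cdot\nabla a-aA_f\phi\big)-A_fa .
\end{align*}
The derivatives of $b$ in $(t,x)$ up to order three are $O(\|f\|_{H^3})$ in $L^2(\T)$. Hence $\|\varrho\|_{H^1}\lesssim|k|\|f\|_{H^3}$. As $|\nabla\phi|\asymp1$, one integration by parts gives $\|\varrho e^{i|k|\phi}\|_{H^{-1}}\lesssim\|f\|_{H^3}$.

The function $(i|k|bw)^{\mathrm{ev}}$ has zero initial data. With $p_\pm=(ab)(\pm\tau)$ and $\phi_\pm=\phi(\pm\tau)$, Duhamel's formula, \eqref{eq:Af} and \eqref{eq:wkb} therefore yield
\begin{equation}\label{eq:lin}
\Big\|\dot C_\vt[f]e_k-\frac{i|k|}2\big(p_+e^{i|k|\phi_+}+p_-e^{i|k|\phi_-}\big)\Big\|\lesssim\tau(\|f\|_{H^3}+\|f\|_\infty).
\end{equation}
By a change of variables, $\|p_\pm\|\asymp\|X_\tau(f/\vt)(\cdot,\pm\omega)\|$. Moreover, $\|p_\pm\|\lesssim\tau\|f\|$ and $\|\nabla_\omega p_\pm\|\lesssim\tau\|f\|_{H^1}$.

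\step3{Summation over wave vectors}
Fix a non-zero smooth function $\chi\ge0$ supported in $[1/2,3]$. Comparing a Riemann sum with its integral gives
\[
\sum_k\chi(|k|/\lambda)\|p_\pm\|^2=c_\chi\lambda^d\int_{\Sp}\|p_\pm\|^2\dd\omega+O\big(\lambda^{d-1}\tau^2\|f\|\|f\|_{H^1}\big)
\]
with $c_\chi>0$. By Proposition \ref{prop:xray}, the integral is $\asymp\tau^2[f]_\tau^2$.

For the mixed term, fix $x$ and regard $\psi=|k|(\phi_+-\phi_-)$ as a function of $k\in\mathbb R^d$. Since $\phi_+-\phi_-=-2c(x)\tau+O(\tau^2)$ in $C^2(\Sp)$, we have
\[
\nabla_k\psi=-2c(x)\tau\omega+O(\tau^2),\qquad|\nabla_k^2\psi|\lesssim\tau/\lambda .
\]
After a partition of unity in $\omega$, we may assume $|\omega_j|\ge1/(2\sqrt d)$ for a fixed $j$. Let $\mathbf e_j$ be the $j$-th unit vector. For small $\Delta_0$, the function $\mu(k)=e^{i(\psi(k+\mathbf e_j)-\psi(k))}-1$ satisfies $|\mu|\asymp\tau$ and $|\nabla\mu|\lesssim\tau/\lambda$. For the amplitude $g(k)=\chi(|k|/\lambda)p_+p_-$, including the partition function, summation by parts gives
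\[
\Big|\sum_kg(k)e^{i\psi(k)}\Big|\le\sum_k\Big|\frac g\mu(k)-\frac g\mu(k-\mathbf e_j)\Big| .
\]
The integral of the right-hand side over $x$ is $O(\lambda^{d-1}\tau\|f\|\|f\|_{H^1})$.

Thus $\sum_k\chi(|k|/\lambda)\|p_+e^{i|k|\phi_+}+p_-e^{i|k|\phi_-}\|^2$ is the sum of a term $\asymp\lambda^d\tau^2[f]_\tau^2$ and a remainder $O(\lambda^{d-1}\tau\|f\|\|f\|_{H^1})$. Take $\chi\le\mathbf 1_{[1,2]}$ for the lower bound and $\chi\ge\mathbf 1_{[1,2]}$ for the upper bound. The claim follows from \eqref{eq:lin}.
\end{proof}

\subsection{Proofs for the estimator}\label{app:est}
We call a quantity tiny if it is $O(\lambda^{-N})$ for every $N$. Since $\tau\ge\ell\ge1/\lambda$, tiny terms are absorbed by all bounds below. We have $\lambda\ge\ell^{-2}$, so Lemma \ref{lem:conf} applies to $\bar\vt$ with $\rho=2\lambda$ and $\rho=5\lambda$. By \eqref{eq:window}, Assumption \ref{ass:guess} implies
\begin{equation}\label{eq:small}
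\lambda\|h\|_\infty\lesssim1,\qquad\lambda^{-1}\|h\|_{C^1}+\lambda\|h\|_\infty^2\lesssim\ell^{\beta+1/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Let $f\in V_\ell$. Then $\|f\|_{H^s}\lesssim\ell^{-s}\|f\|$ and $\|f\|_\infty\lesssim\ell^{-d/2}\|f\|$. By \eqref{eq:window} and $\tau\ge\ell$, we get $\mathcal E(f)\lesssim\ell\|f\|$. This is of smaller order than $[f]_\tau\ge(\ell/2\tau)^{1/2}\|f\|$. Proposition \ref{prop:sens} gives $\|\dot C_{\bar\vt}[f]F\|_\HS\gtrsim\sigma\|f\|$.

It remains to insert $Q$. Up to tiny errors, $\bar C(s)F$ maps into frequencies below $4\lambda$. Then $A_f$ maps these below $5\lambda$, and $\bar S(\tau-s)$ maps those below $10\lambda$. So $\|(I-Q)\dot C_{\bar\vt}[f]F\|_\HS/\|f\|$ is tiny.

For $f=\vt-\pi_\ell\vt$ we have $\|f\|_{H^s}\lesssim\ell^{\beta-s}$ and $\|f\|_\infty\lesssim\ell^{\beta-d/2}$. Hence $\mathcal E(f)\lesssim\ell^{\beta+1}$, while $[f]_\tau\lesssim(\ell/\tau)^{1/2}\ell^\beta$. The upper bound in Proposition \ref{prop:sens} gives the second claim.
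\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bias}]
Put $D=C(\tau)-\bar C(\tau)$. By Lemma \ref{lem:rec},
\begin{equation}\label{eq:res}
r_i=F\eta_i+2F\big(D+\bar C(\tau)(I-\Pi)\big)u_i,
\end{equation}
and hence $\E[u_i\otimes r_i]=\big(G+2\Sigma_iD+2\Sigma_i(I-\Pi)\bar C(\tau)\big)F$. From $-\bar A=-A+A_h$ and \eqref{eq:cov} we obtain
\[
-\bar A\big(\E[u_i\otimes r_i]-\bar GF\big)=(t_i-\tfrac\tau2)DF+R_iF,
\]
where
\[
R_i=\tfrac12\big(S(\tau)-\bar S(\tau)\big)-\tfrac12S(2t_i)D+A_hG+2A_h\Sigma_iD-2\bar A\Sigma_i(I-\Pi)\bar C(\tau).
\]
By \eqref{eq:lip}, the first two terms have norm $O(\tau\|h\|_\infty)$. By \eqref{eq:cov}, $\|G\|_{0\to2}\lesssim\tau$ and $\|\Sigma_i\|_{0\to2}\lesssim1$. Also $\|DF\|\lesssim\tau\lambda\|h\|_\infty\lesssim\tau$. So the third and fourth terms contribute $O(\tau\|h\|_{C^1})$ to $\|R_iF\|$. The last contribution is tiny by Lemma \ref{lem:conf}.

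Since $\sum_{i=1}^{n-1}(t_i-\tau/2)=\tau(n-1)^2/2$ and $(n-1)\tau\asymp1$, we conclude that $\|\E\hat\Psi-QDF\|\lesssim\tau\|h\|_{C^1}$ up to a tiny term.

Next we linearise. By \eqref{eq:duh},
\[
D-\dot C_{\bar\vt}[h]=\int_0^\tau\bar S(\tau-s)A_h\big(C(s)-\bar C(s)\big)\dd s .
\]
Again by \eqref{eq:duh} and \eqref{eq:Af}, $\|(C(s)-\bar C(s))F\|_{0\to1}\lesssim\tau(\lambda^2\|h\|_\infty+\lambda\|h\|_{C^1})$. Using $\lambda\|h\|_\infty\lesssim1$, we find
\[
\|(D-\dot C_{\bar\vt}[h])F\|\lesssim\tau\big(\lambda^2\|h\|_\infty^2+\|h\|_{C^1}\big).
\]
The rank of $F$ is $O(\lambda^d)$. Thus \eqref{eq:small} gives $\|\E\hat\Psi-Lh\|_\HS\lesssim\tau\lambda^{1+d/2}\ell^{\beta+1/2}\le\sigma\ell^\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noise}]
Write $Q\bar Au_i=\mathcal V_i\dot W$ and $r_i=\mathcal R_i\dot W$ with operators defined on $\mathfrak H$, and let $\mathcal R=(\mathcal R_i)_{i<n}$. The map from the noise to $u_i$ is bounded from $\mathfrak H$ to $H^1$. Hence $\|\mathcal V_i\|\lesssim\lambda$.

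In \eqref{eq:res}, the terms $F\eta_i$ use intervals of length $2\tau$ which overlap at most twice, and $\|FS(t)\|\lesssim\lambda^{-1}$. They contribute $O(\sqrt\tau/\lambda)$ to $\|\mathcal R\|$. By \eqref{eq:lip} and Lemma \ref{lem:conf}, the other terms contribute $O(\sqrt n\,\tau\|h\|_\infty)$ and a tiny amount. Thus $\|\mathcal R\|\lesssim\sqrt\tau/\lambda$.

For $B\in LV_\ell$, the variable $\langle\hat\Psi,B\rangle_\HS$ is, up to a deterministic shift, the quadratic form of $\mathcal B=-\frac2{\tau(n-1)^2}\sum_i\mathcal V_i^*B\mathcal R_i$. The prefactor is of order $\tau$, so
\[
\|\mathcal B\|_\HS\lesssim\tau\|\mathcal R\|\Big(\sum_i\|\mathcal V_i^*B\|_\HS^2\Big)^{1/2}\lesssim\tau\|B\|_\HS,
\]
and in the same way $\|\mathcal B\|\lesssim\tau\|B\|$. If $B=Lf$ has $\|B\|_\HS=1$, then Proposition \ref{prop:stab} and \eqref{eq:window} give
\[
\|B\|\lesssim\tau\lambda\|f\|_\infty\lesssim\tau\lambda\ell^{-d/2}/\sigma\le\lambda^{-d/2}\ell^{-(d+1)/2}\lesssim\ell^{d/2}.
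\]
Apply \eqref{eq:HW}, with $x$ a large multiple of $\ell^{-d}$, to each point of a $\frac12$-net of the unit sphere of $LV_\ell$. Such a net needs at most $5^{\dim V_\ell}$ points. With the required probability we obtain $\|\pr(\hat\Psi-\E\hat\Psi)\|_\HS\lesssim\tau\ell^{-d/2}\asymp\sigma\ell^\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pilot}]
By \eqref{eq:cov}, the covariance of $u(T)$ is $\frac T2P^{-2}(I-S(2T)/(2T))$. For $k\in\mathcal K$ and $|q|\le1/\ell_0$ we have $\|P^{-2}e_{k+q}\|\lesssim\delta^2$ and $\|S(2T)e_k\|\lesssim\delta$. Further,
\[
|k|^2e_k=-A(e_k/\vt)-\dv(e_k\nabla\log\vt),
\]
and the last term has norm $O(1/\delta)$. Pairing with $P^{-2}e_{k+q}$ yields
\[
\tfrac2T|k|^2\,\E[U_{k+q}\overline{U_k}]=\langle1/\vt,e_q\rangle+O(\delta).
\]
The maps from the noise to $(|k|U_k)_{k\in\mathcal K}$ and $(|k|U_{k+q})_{k\in\mathcal K}$ are bounded and have rank at most $|\mathcal K|$. So the real and imaginary parts of $Y_q$ are quadratic forms with Hilbert--Schmidt norm $O(|\mathcal K|^{-1/2})=O(\delta)$.

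By \eqref{eq:HW} with $x=\delta^{-1/2}$, all the errors $|Y_q-\langle1/\vt,e_q\rangle|$ are $O(\delta^{1/2})$ with the stated probability. As $1/\vt$ is bounded in $H^\beta$, we then have $\|Y-1/\vt\|\lesssim\delta^{1/2}\ell_0^{-d/2}+\ell_0^\beta\lesssim\ell_0^\beta$. Truncation followed by inversion is Lipschitz.
\end{proof}

\subsection{Proof of the information bounds}\label{app:KL}
\begin{proof}[Proof of Proposition \ref{prop:KL}]
Put $\lambda=R_K/\delta$. We may replace the data by $\Pi_\lambda u$ at the observation times. Now $S,P$ belong to $1+h$, and $S_1,P_1$ to the constant $1$. We use that centred Gaussian laws on a Hilbert space with covariances $I+H$ and $I$, where $\|H\|\le2/3$, have divergence
\begin{equation}\label{eq:gauss}
\tfrac12\operatorname{tr}\big(H-\log(I+H)\big)\le\|H\|_\HS^2 .
\end{equation}

\step1{Reduction for (i)}
By \eqref{eq:lstar}, the bounds \eqref{eq:window} hold, and so $\lambda^2\|h\|_\infty^2\lesssim\ell$. Let $\mathfrak H_\lambda=L^2([0,T];\Pi_\lambda L^2)$ and define $\mathcal D\colon\mathfrak H_\lambda\to\mathfrak H$ by
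\[
\mathcal D\nu(s)=\int_s^TS(t-s)A_h\nu(t)\dd t .
\]
For $\nu=\mathbf 1_{[0,t]}S_1(t-\cdot)z$ with $z\in\Pi_\lambda L^2$, formula \eqref{eq:duh} gives $\nu+\mathcal D\nu=\mathbf 1_{[0,t]}S(t-\cdot)z$. This means $\langle u(t),z\rangle=\langle\dot W,\nu+\mathcal D\nu\rangle$.

Let $\mathfrak N\subset\mathfrak H_\lambda$ be a closed subspace which contains these $\nu$ for all observation times and does not depend on $h$. Let $E$ be the projection onto $\mathfrak N$. The data are values of the process $\nu\mapsto\langle\dot W,\nu+\mathcal D\nu\rangle$ on $\mathfrak N$, whose covariance is $I+E(\mathcal D+\mathcal D^*+\mathcal D^*\mathcal D)E$. Since $\|\mathcal D\|\lesssim\lambda\|h\|_\infty\to0$, \eqref{eq:gauss} gives
\[
\KL(\PP_{1+h},\PP_1)\lesssim\|\mathcal DE\|_\HS^2 .
\]
We have $\|S(t)A_he_k\|\lesssim\|he_k\||k|=\|h\||k|$, and therefore
\begin{equation}\label{eq:full}
\|S(t)A_h\Pi_\rho\|^2_\HS\lesssim\rho^{d+2}\|h\|^2,\qquad\rho\ge1 .
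\end{equation}
Hence $\|\mathcal D\|_\HS^2\lesssim\lambda^{d+2}\|h\|^2$. With $\mathfrak N=\mathfrak H_\lambda$, this proves (i) for $\Delta\le\ell$.

\step2{Sparse sampling}
Let $\Delta>\ell$. After complexification, take for $\mathfrak N$ the span of
\[
\nu_{j,k}^\pm(t)=\Delta^{-1/2}\mathbf 1_{((j-1)\Delta,j\Delta]}(t)\,e^{\pm i|k|t}e_k,\qquad j\le m,\quad0<|k|\le\lambda .
\]
Let $\mathcal D_1$ be defined like $\mathcal D$ with $S_1$ in place of $S$. The operator $S_1(s)A_h\Pi_\lambda$ has norm $O(\lambda\|h\|_\infty)$ and maps into $\Pi_{2\lambda}L^2$. By \eqref{eq:duh} and \eqref{eq:full},
\[
\|\mathcal D-\mathcal D_1\|_\HS^2\lesssim\lambda^2\|h\|_\infty^2\,\lambda^{d+2}\|h\|^2\lesssim\ell\lambda^{d+2}\|h\|^2 .
\]
The modes $|k|\le4/\ell$ contribute $O(\ell^{-d-2}\|h\|^2)$ to $\|\mathcal D_1E\|^2_\HS$, by \eqref{eq:full} for $S_1$. This is also $O(\ell\lambda^{d+2}\|h\|^2)$, and both terms are admissible because $\Delta\le T$.

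For $|k|>4/\ell$ we have $|\langle\nu^+_{j,k},\nu^-_{j,k}\rangle|\le1/4$, and different pairs $(j,k)$ are orthogonal. So these modes contribute at most $2\sum\|\mathcal D_1\nu_{j,k}^\pm\|^2$. Now
\[
S_1(t-s)A_he_k=-\sum_q\hat h(q)\,\frac{k\cdot(k+q)}{|k+q|}\sin\big((t-s)|k+q|\big)e_{k+q}.
\]
Put $\mu_{k,q}=\big||k+q|-|k|\big|$. The integral of $\sin((t-s)|k+q|)e^{\pm i|k|t}$ over an interval of length at most $\Delta$ is bounded by $\Delta\wedge(2/\mu_{k,q})$. Summing over the $T/\Delta$ values of $j$, we get
\[
\sum_{j,k,\pm}\|\mathcal D_1\nu_{j,k}^\pm\|^2\lesssim\lambda^2\sum_q|\hat h(q)|^2\sum_{|k|\le\lambda}\big(1\wedge(\Delta\mu_{k,q})^{-2}\big).
\]
Here $\mu_{k,q}\ge\big|2k\cdot q+|q|^2\big|/(3\lambda)$. Choose a coordinate in which $q$ has modulus at least $1/(\ell\sqrt d)$. Along each lattice line in that direction, $2k\cdot q+|q|^2$ is an arithmetic progression with increment $\gtrsim1/\ell$. Each line thus contributes $O(1+\lambda\ell/\Delta)=O(\lambda\ell/\Delta)$ to the inner sum. There are $O(\lambda^{d-1})$ lines, so the total is $O(\lambda^{d+2}(\ell/\Delta)\|h\|^2)$. This proves (i).

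\step3{One snapshot}
Let $\Sigma$ and $\Sigma^{(1)}$ be the covariances of $u(T)$ under $1+h$ and $1$. By \eqref{eq:cov}, $\Sigma^{(1)}$ is a Fourier multiplier comparable to $P_1^{-2}$. By \eqref{eq:gauss} it suffices to bound
\[
H=\Pi_\lambda P_1(\Sigma-\Sigma^{(1)})P_1\Pi_\lambda .
\]
The resolvent identity $P^{-2}-P_1^{-2}=P^{-2}A_hP_1^{-2}$, together with \eqref{eq:cov} and \eqref{eq:duh}, gives
\[
\Sigma-\Sigma^{(1)}=\Sigma A_hP_1^{-2}-\frac14\int_0^{2T}S(2T-s)A_hS_1(s)P_1^{-2}\dd s .
\]
Since $\|\Sigma\|_{-1\to1}\lesssim1$ and $\|S(t)\|_{0\to1}\lesssim1$, we obtain $\|H\|\lesssim\|h\|_{C^1}\to0$ and
\[
\|He_k\|\lesssim|k|^{-1}\|A_he_k\|_{H^{-1}}+|k|^{-2}\|A_he_k\|\lesssim\|h\|+|k|^{-1}\|h\|_{H^1}.
\]
Therefore $\|H\|_\HS^2\lesssim(\lambda^d+\lambda^{d-1}\ell^{-2})\|h\|^2$. As $\ell^{-2}\lesssim\lambda$, this proves (ii).
\end{proof}

\end{document}
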